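\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ba}{\mathbb A}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sco}{\mathcal O}
\newcommand{\cF}{\mathcal F}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

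\title{Quaternionic Speh representations and Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cai's theorem on the degenerate Whittaker models and the Fourier coefficients of Speh representations over a central division algebra. One application of Fourier inversion gives both the local and the global statements. It works at every place, so the Archimedean multiplicity one theorem becomes unconditional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When an automorphic integral has an Euler product, the reason is usually a local uniqueness theorem. Over a division algebra $D$, Whittaker functionals are far from unique: on a representation of $D^\times$, every linear form is one. Cai \cite{Cai23} found a family of representations for which uniqueness survives. Our aim is to give a short proof of the main theorem of that paper, and to remove its hypotheses at the real places.

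Let $F$ be a local field of characteristic zero or a number field, and let $D$ be a central division algebra of dimension $d^2$ over $F$. Let $\tau$ be an irreducible unitary representation of $\GL_k$, generic in the local case and cuspidal automorphic in the global case. The Jacquet--Langlands correspondence of \cite{Badulescu08,BR10} carries the Speh representation $\Speh(\tau,nd)$ to a representation
\[
\Speh_D(\tau,n):=|\LJ|(\Speh(\tau,nd))
\]
of $\GL_{kn}(D)$. Nilpotent orbits of this group correspond to partitions of $kn$. To the orbit $(k^n)_D$ belong the group $N_{(k^n)_D}$ of upper unitriangular matrices with $n\times n$ blocks $u_{ij}$, and its character $\psi_{(k^n)_D}(u)=\psi(\tr(u_{12}+\cdots+u_{k-1,k}))$.

\begin{Thm}\label{thm:main}
Let $F$ be any local field of characteristic zero in (1) and (2), and a number field in (3).
\begin{enumerate}
\item (Local vanishing) If $\sco$ is greater than or not comparable with $(k^n)_D$, then $\Speh_D(\tau,n)$ has no degenerate Whittaker model attached to $\sco$.
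\item (Local multiplicity one) We have
\[
\dim\Hom_{N_{(k^n)_D}}(\Speh_D(\tau,n),\psi_{(k^n)_D})=1.
\]
\item (Global result) Among the orbits that carry a nonzero degenerate Whittaker coefficient of $\Speh_D(\tau,n)$, there is a largest one, and it is $(k^n)_D$.
\end{enumerate}
\end{Thm}

This is \cite[Theorem 1.1]{Cai23}, with one difference. There the Archimedean case of (2) is the inequality $\leq 1$, and it rests on two hypotheses, one on Kirillov models and one on parabolic induction.

The proof in \cite{Cai23} consists of four arguments. The non-Archimedean statements come from a sign computation and a comparison of germ expansions, following \cite{MW87,Prasad00}; see \cite{HV} for a general form of this comparison. Archimedean vanishing comes from associated varieties and the theorem of Schmid--Vilonen. Global non-vanishing is proved for $n=1$ with Kirillov models, and then for all $n$ with constant terms of residual representations. The conditional Archimedean uniqueness needs one more global argument.

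We replace all four by Proposition \ref{prop:key}, which is proved in two paragraphs. It concerns an explicit local operator $T$ that fixes every Whittaker functional. If a local vector is killed by the global Whittaker coefficient, whatever its components at the other places, then it is killed by $T$. It follows that existence and vanishing pass from any one place to any other, and that uniqueness at all places but one implies uniqueness at the last. Part (3) is then immediate. For (1) and (2) we choose a global algebra that is non-split, away from the given place, only where our representation is a principal series. This treats an open set of tempered $\tau$ in each induced family. The remaining $\tau$ follow because $T$ is holomorphic in the inducing parameter.

As in \cite{Cai23}, we take as known the Jacquet--Langlands correspondence, a general theorem of Gomez--Gourevitch--Sahi on Whittaker pairs, and the local theory of the ordinary Speh representations. We need the last only over $p$-adic fields. We also use two classical global facts: discrete series occur as local components of cuspidal representations, and Eisenstein series are regular on the unitary axis. Unlike Cai's, our proof is global even when $F$ is $p$-adic.

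The idea of controlling the Whittaker functionals at one place by a global Fourier expansion is due to Kazhdan and Patterson \cite[Theorem II.2.5]{KP84}. Cai brought it to this problem, together with the device of letting the global algebra ramify where $\tau$ is unramified. The expansion itself is that of Piatetski-Shapiro and Shalika \cite{PS75,Shalika74}, and a similar independence of the place appears in Howe's theory of rank \cite{Howe81}. The operator $T$ is an explicit substitute for the embedding $\Phi^+\Phi^-\to\mathrm{id}$ of Bernstein and Zelevinsky \cite{BZ76}. For the Archimedean form of their theory, which we do not need, see \cite{WZ}. What we add is the use of one formula for $T$ at all places and in families.

These representations were introduced for the twisted doubling integrals of quaternionic unitary groups \cite{Cai21}. Factoring those integrals requires uniqueness at every place, which (2) now provides.

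Sections \ref{sec:prelim} and \ref{sec:speh} fix notation and state the results we quote. Section \ref{sec:local-global} constructs $T$ and proves its properties. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item Local representations are smooth and of finite length. Over $\bR$ and $\bC$ they are Casselman--Wallach representations, and all functionals are continuous.
\item $\tr$ and $\Nrd$ are the reduced trace and norm, $\nu=|\Nrd|$, and $\times$ is normalized parabolic induction.
\item $\psi$ is a nontrivial unitary character of $F$, or of $F\bs\ba$ in the global case. For a unipotent group $H$, the quotient $[H]=H(F)\bs H(\ba)$ has volume $1$.
\item An \emph{automorphic representation} is an irreducible representation $\Pi=\otimes'_v\Pi_v$ realized on a \emph{subspace} of the smooth automorphic forms, continuously in each Archimedean factor. The tensor product is algebraic. By the Casselman--Wallach theorem \cite[Chapter 11]{Wallach92}, every irreducible space of $K$-finite automorphic forms gives one.
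\end{itemize}

\subsection{Partial Whittaker functionals}

Let $A$ be a central simple algebra over $F$ and $G=\GL_m(A)$. For $1\leq r\leq m$, let $N_r$ be the group of upper unitriangular matrices in $G$ whose upper left $r\times r$ block is the identity. Thus $N_m=1$ and $N_r=U_r\ltimes N_{r+1}$, where $U_r\simeq A^r$ consists of the unitriangular matrices with off-diagonal entries only in column $r+1$. All these groups carry the character
\[
\psi(u)=\psi(\tr(u_{12}+\cdots+u_{m-1,m})).
\]
For a local representation $\pi$ and an automorphic form $\phi$, put
\[
\Wh_r(\pi)=\Hom_{N_r}(\pi,\psi),\qquad
\cF_r(\phi)=\int_{[N_r]}\phi(u)\overline{\psi(u)}\,du.
\]
Conjugation by diagonal matrices shows that $\dim\Wh_r(\pi)$ does not depend on $\psi$.

We apply this to $\GL_{kn}(D)$ in two ways, and give the two spaces $\Wh_r(\pi)$ their own names:
\begin{align}
\Wh(\pi)&\quad\text{for}\quad (m,A,r)=(k,\M_n(D),1),\label{eq:first}\\
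\Wh^+(\pi)&\quad\text{for}\quad (m,A,r)=(kn,D,kn-k),\quad n\geq 2.\label{eq:second}
\end{align}
In \eqref{eq:first} the pair $(N_r,\psi)$ is $(N_{(k^n)_D},\psi_{(k^n)_D})$. Both definitions make sense when $D$ is only central simple, as happens after completion.

\subsection{Degenerate Whittaker models}

Identify $\fg=\M_{kn}(D)$ with its dual by the trace form. A \emph{Whittaker pair} $(S,\varphi)\in\fg\times\fg$ is a pair such that $\ad S$ is diagonalizable with rational eigenvalues and $[S,\varphi]=-2\varphi$. It is \emph{neutral} if it extends to an $\mathfrak{sl}_2$-triple. Let $\fg_{\geq1}$ be the sum of the eigenspaces with eigenvalue at least $1$, and let $\mathfrak l\subset\fg_{\geq 1}$ be maximal isotropic for the form $\tr(\varphi[X,Y])$. The group $L=\exp\mathfrak l$ has the character $\exp X\mapsto\psi(\tr\varphi X)$.

A local representation \emph{supports} $(S,\varphi)$ if it has a nonzero functional transforming by this character. An automorphic representation supports $(S,\varphi)$ if the corresponding integral over $[L]$ is nonzero on it. The choice of $\mathfrak l$ does not matter \cite[Sections 2 and 6]{GGS17}. To support an orbit $\sco$ means to support some pair with $\varphi\in\sco$.

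\begin{Thm}[{\cite[Theorem A]{GGS17}, \cite[Sections 1.1 and 4]{GGS21}}]\label{thm:GGS}
If a local representation $\pi$ supports $\sco$, then it supports the neutral pairs with $\varphi\in\sco$. If $\sco$ is maximal among the orbits supported by $\pi$, then $\pi$ supports every pair with $\varphi\in\sco$.
\end{Thm}

This holds for all reductive groups, complex groups being regarded as real ones.

Call an orbit \emph{large} if its elements satisfy $\varphi^k\neq0$. This condition is unchanged by extension of scalars. A partition of $kn$ is dominated by $(k^n)$ exactly when its parts are at most $k$. So for a division algebra $D$, the large orbits are those greater than or not comparable with $(k^n)_D$, and there are none if $n=1$.

\begin{Lem}\label{lem:large}
Let $F$ be local, $D$ central simple and $n\geq2$. If $\Wh^+(\pi)\neq0$, then $\pi$ supports a large orbit. The converse holds if $D$ is a division algebra.
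\end{Lem}

\begin{proof}
Let $e_{i,j}$ be the matrix units. The space $\Wh^+(\pi)$ belongs to the pair
\[
S=\diag(0,\ldots,0,-2,-4,\ldots,-2k),\qquad \varphi=\sum_{i=kn-k}^{kn-1}e_{i+1,i},
\]
and $\varphi^k\neq0$. Conversely, if $\pi$ supports a large orbit, then some maximal supported orbit is large. Represent it by a lower triangular Jordan matrix $\varphi$ whose last block has size greater than $k$, and take $S=\diag(-2,-4,\ldots,-2kn)$. By Theorem \ref{thm:GGS}, $\pi$ supports $(S,\varphi)$. Here $L$ is the whole unitriangular group, and its character restricts to $\psi$ on $N_{kn-k}$.
\end{proof}

\section{Quaternionic Speh representations}\label{sec:speh}

\subsection{The construction}

The facts in this subsection are in \cite{Badulescu08} and \cite{BR10}. The words ``generic unitary'' will include irreducibility.

Let $F$ be local. A product of generic unitary representations is generic unitary. Every generic unitary representation of $\GL_k(F)$ has the form
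\begin{equation}\label{eq:tau}
\tau=\delta_1\nu^{\alpha_1}\times\cdots\times\delta_t\nu^{\alpha_t},
\end{equation}
with unitary discrete series $\delta_i$ and $-1/2<\alpha_i<1/2$. One defines $\Speh(\delta_i,c)$ as the Langlands quotient of $\delta_i\nu^{(c-1)/2}\times\cdots\times\delta_i\nu^{(1-c)/2}$, and $\Speh(\tau,c)$ as the product of the $\Speh(\delta_i,c)\nu^{\alpha_i}$. It is irreducible and unitary.

Let $A$ be central simple of dimension $c^2$. The map $\LJ$ from the Grothendieck group of $\GL_{kc}(F)$ to that of $\GL_k(A)$ is defined by equality of characters, up to a fixed sign, on corresponding regular semisimple classes. It commutes with induction and twisting. It sends $\Speh(\tau,c)$ to plus or minus an irreducible unitary representation, which we call $\Speh_A(\tau)$. Thus
\[
\Speh_D(\tau,n)=\Speh_{\M_n(D)}(\tau),
\]
and $\Speh_A(\chi)=\chi\circ\Nrd$ for a character $\chi$ of $F^\times$. If $\tau=\tau_1\nu^{s_1}\times\cdots\times\tau_t\nu^{s_t}$, with $\tau$ and all $\tau_i$ generic unitary, then
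\begin{equation}\label{eq:product}
\Speh_A(\tau)=\Speh_A(\tau_1)\nu^{s_1}\times\cdots\times\Speh_A(\tau_t)\nu^{s_t},
\end{equation}
because the two sides agree up to sign in the Grothendieck group and the left side is irreducible.

Now let $F$ be a number field and $\tau$ unitary cuspidal. Each $\tau_v$ is generic unitary, and $\Speh(\tau,c)=\otimes_v'\Speh(\tau_v,c)$ lies in the discrete spectrum \cite{MW89}. By \cite[Theorem 5.1]{Badulescu08} and \cite[Theorem 18.1]{BR10}, its transfer
\[
\Speh_A(\tau)=\otimes_v'\,\Speh_{A_v}(\tau_v)
\]
lies in the discrete spectrum of $\GL_k(A)$. In particular it is automorphic in our sense.

\subsection{Two known cases}

The first is the split case over a $p$-adic field.

\begin{Thm}[{\cite[Theorem 4]{CFGK23}; see also \cite[II.2]{MW87}}]\label{thm:split}
Let $F$ be non-Archimedean and $\tau$ a generic unitary representation of $\GL_k(F)$. Then $\Speh(\tau,c)$ supports no large orbit, and $\dim\Wh(\Speh(\tau,c))=1$.
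\end{Thm}

In \cite{CFGK23} the vanishing is stated for neutral pairs, which is enough by Theorem \ref{thm:GGS}. The second case is the standard computation for principal series \cite{Rodier73,CS80}.

\begin{Lem}\label{lem:unramified}
Let $F$ be non-Archimedean, $A$ a division algebra, and $\tau$ generic unitary and unramified. Then $\dim\Wh_1(\Speh_A(\tau))\leq1$.
\end{Lem}

\begin{proof}
Here $\tau$ is a product of characters. By \eqref{eq:product}, $\Speh_A(\tau)$ is induced from a character of the upper triangular subgroup $P$ of $\GL_k(A)$. Filter it by the Bruhat cells $PwN_1$. The piece belonging to $w$ is compactly induced to $N_1$ from the trivial character of $N_1\cap w^{-1}Pw$. Its space of Whittaker functionals has dimension at most $1$, and is zero unless $\psi$ is trivial on this subgroup. If $w$ is not the longest permutation, the subgroup contains a simple root group, on which $\psi$ is nontrivial.
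\end{proof}

\section{A local-to-global result}\label{sec:local-global}

In this section $G=\GL_m(A)$ for any central simple algebra $A$, and the representations are arbitrary.

\subsection{A local operator}

Let $F$ be local and $r<m$. The unitary characters of $U_r$ are $\psi_\xi(u)=\psi(\tr\xi u)$, where $\xi\in A^r$ is a row vector. The restriction of $\psi$ is $\psi_\eta$ with $\eta=(0,\ldots,0,1)$. If the last entry of $\xi$ is invertible, let $g_\xi\in\GL_r(A)$ be the identity matrix with its last row replaced by $\xi$, and embed it in the upper left corner of $G$. Then $g_\eta=1$, the element $g_\xi$ normalizes $U_r$ and $N_{r+1}$, and
\begin{equation}\label{eq:conjugation}
\psi(g_\xi u'u g_\xi^{-1})=\psi(u')\psi_\xi(u)\qquad(u'\in N_{r+1},\ u\in U_r).
\end{equation}

Fix $h\in C_c^\infty(A^{r-1}\times A^\times)$ with $h(\eta)=1$, and dual Haar measures $du$ and $d\xi$. Expressions containing the factor $h(\xi)$ are read as $0$ when $g_\xi$ is undefined. For a vector $x$ in a representation $\pi$, put
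\begin{equation}\label{eq:R}
R_rx=\int_{U_r}\pi(u)\left(\int_{A^r}h(\xi)\,\overline{\psi_\xi(u)}\,\pi(g_\xi^{-1})x\,d\xi\right)du.
\end{equation}
The inner integral is the Fourier transform of a smooth compactly supported function with values in $\pi$. If $F$ is non-Archimedean, both integrals are therefore finite sums. If $F$ is Archimedean, the inner integral decreases rapidly in $u$ in every seminorm, with bounds continuous in $x$, while $\pi(u)$ grows polynomially. So $R_r$ is a continuous operator on $\pi$.

Apply a functional $\mu\in\Hom_{U_r}(\pi,\psi_\xi)$ to \eqref{eq:R}. The operator $\pi(u)$ becomes a scalar, and Fourier inversion gives
\begin{equation}\label{eq:inversion}
\mu(R_rx)=h(\xi)\,\mu(\pi(g_\xi^{-1})x).
\end{equation}
Define $T_m=1$ and $T_r=T_{r+1}R_r$. A functional $\lambda\in\Wh_r(\pi)$ transforms by $\psi$ under each of $U_r,\ldots,U_{m-1}$. The case $\xi=\eta$ of \eqref{eq:inversion} thus shows that $\lambda\circ T_r=\lambda$. In particular, $\lambda$ is determined by its restriction to the image of $T_r$, and
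\begin{equation}\label{eq:bound}
\dim\Wh_r(\pi)\leq\rank T_r.
\end{equation}
Here and below, dimensions and ranks lie in $\{0,1,2,\ldots,\infty\}$.

\subsection{Fourier coefficients}

Let $F$ be a number field, $\Pi$ an automorphic representation of $G(\ba)$, and $v$ any place. Write $\Pi=\Pi_v\otimes\Pi^v$, and let $T_r$ act on $\Pi_v$.

\begin{Prop}\label{prop:key}
Let $x\in\Pi_v$. If $\cF_r(x\otimes y)=0$ for all $y\in\Pi^v$, then $T_rx=0$.
\end{Prop}

\begin{proof}
We use descending induction on $r$. The functional $\cF_m$ is evaluation at $1$, so it is nonzero and $G(F)$-invariant. Hence the vectors $x$ that satisfy the hypothesis for $r=m$ form a proper $G(F)$-stable subspace of $\Pi_v$, closed if $v$ is Archimedean. Since $G$ is open in an affine space, $G(F)$ is dense in $G(F_v)$. The subspace is therefore $G(F_v)$-stable, and it is zero because $\Pi_v$ is irreducible.

Let $r<m$. Fourier expansion on the compact abelian group $[U_r]$ gives
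\[
\cF_{r+1}(\phi)=\sum_{\xi\in A^r}\cF^\xi(\phi),\qquad
\cF^\xi(\phi)=\int_{[U_r]}\cF_{r+1}(\Pi(u)\phi)\,\overline{\psi_\xi(u)}\,du .
\]
If $h(\xi)\neq0$, the last entry of $\xi$ is invertible in $A_v$, hence in $A$. Then $g_\xi\in G(F)$, and \eqref{eq:conjugation} gives $\cF^\xi=\cF_r\circ\Pi(g_\xi)$. Now apply \eqref{eq:inversion} to $\mu=\cF^\xi(\,\cdot\otimes y)$:
\[
\cF^\xi(R_rx\otimes y)=h(\xi)\,\cF^\xi(\Pi_v(g_\xi^{-1})x\otimes y)=h(\xi)\,\cF_r(x\otimes\Pi^v(g_\xi)y)=0.
\]
Summing over $\xi$, we get $\cF_{r+1}(R_rx\otimes y)=0$ for all $y$. By induction, $T_{r+1}R_rx=0$.
\end{proof}

\begin{Cor}\label{cor:transfer}
For every place $v$ the following hold.
\begin{enumerate}
\item $\dim\Wh_r(\Pi_v)=\rank T_r$.
\item $\Wh_r(\Pi_v)\neq0$ if and only if $\cF_r$ is nonzero on $\Pi$. In particular, this condition does not depend on $v$.
\item If $\dim\Wh_r(\Pi_w)\leq1$ for all $w\neq v$, then $\dim\Wh_r(\Pi_v)\leq1$.
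\end{enumerate}
\end{Cor}

\begin{proof}
Let $\rho$ be the rank of the bilinear form $\cF_r$ on $\Pi_v\times\Pi^v$. The functionals $\cF_r(\,\cdot\otimes y)$ lie in $\Wh_r(\Pi_v)$. Together with \eqref{eq:bound} and the proposition, this gives
\[
\rho\leq\dim\Wh_r(\Pi_v)\leq\rank T_r\leq\rho,
\]
which proves (1) and (2). For (3) we must show that $\rho\leq1$. A $2\times2$ minor of the form involves finitely many vectors, so we may hold the components outside a finite set of places fixed. In each remaining variable $w\neq v$, the form $\cF_r$ is a multiple of one fixed functional. So it is a product of local functionals, and the minor vanishes.
\end{proof}

\subsection{Induced families}

Let $F$ be local again, and consider a family
\[
\pi_s=\pi_1\nu^{s_1}\times\cdots\times\pi_t\nu^{s_t},\qquad s\in\bC^t,
\]
of representations of $G$. Write $T(s)$ for the operator $T_r$ of $\pi_s$.

\begin{Lem}\label{lem:family}
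Let $a\in\{0,1\}$. Suppose that $\dim\Wh_r(\pi_s)=\rank T(s)=a$ for all $s$ in a nonempty open subset $\Omega$ of $i\bR^t$. Then $\dim\Wh_r(\pi_s)=a$ for all $s\in\bC^t$.
\end{Lem}

\begin{proof}
Realize all $\pi_s$ on one space $V$ of functions on a maximal compact subgroup $K$. Then $\pi_s(g)$ is $\pi_0(g)$ followed by multiplication by $\kappa\mapsto e^{\langle s,H(\kappa g)\rangle}$, where $H$ is the Iwasawa projection. In the Archimedean case, this function and its derivatives grow polynomially in $g$, locally uniformly in $s$. So the estimates for \eqref{eq:R} are locally uniform in $s$. In the non-Archimedean case, on the vectors fixed by a given compact open subgroup, \eqref{eq:R} is a finite combination of operators $\pi_s(g)$ in which the elements $g$ and the coefficients do not depend on $s$. In both cases $T(s)\pi_s(g)x$ is entire in $s$, for all $g\in G$ and $x\in V$.

For functionals $\mu_i$ and vectors $x_j$, the function $\det(\mu_i(T(s)x_j))_{0\leq i,j\leq a}$ is entire and vanishes on $\Omega$, so it vanishes identically. Hence $\rank T(s)\leq a$ for all $s$, and \eqref{eq:bound} gives $\dim\Wh_r(\pi_s)\leq a$.

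It remains to produce a nonzero functional when $a=1$, which we do by the usual leading term argument. Choose $s'\in\Omega$ and a functional $\mu$ with $\mu\circ T(s')\neq0$, and put $\lambda_s=\mu\circ T(s)$. For $s\in\Omega$, the rank one operator $T(s)$ fixes a nonzero element of $\Wh_r(\pi_s)$, so $\lambda_s$ is a multiple of that element. Thus
\begin{equation}\label{eq:equivariance}
\lambda_s(\pi_s(u)x)=\psi(u)\lambda_s(x)\qquad(u\in N_r,\ x\in V)
\end{equation}
on $\Omega$, and hence for all $s$. Now fix $s$ and put $s(z)=s+z(s'-s)$. Let $b$ be the least order of vanishing at $z=0$ of the functions $\lambda_{s(z)}(x)$, $x\in V$. It is finite, since $\lambda_{s'}\neq0$. The pointwise limit $\lambda=\lim_{z\to0}z^{-b}\lambda_{s(z)}$ is nonzero. In the Archimedean case, the functionals $z^{-b}\lambda_{s(z)}$ with $0<|z|\leq1$ are equicontinuous by the Banach--Steinhaus theorem. In the non-Archimedean case, $\pi_{s(z)}(u)x$ stays in a finite-dimensional space. So we may pass to the limit in \eqref{eq:equivariance}, and $\lambda\in\Wh_r(\pi_s)$.
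\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The global result}

Let $\Pi=\Speh_D(\tau,n)$, and let $w$ be a finite place at which $D$ splits. Then $\Pi_w=\Speh(\tau_w,nd)$, and Theorem \ref{thm:split} applies to it. If $\Pi$ supports a pair $(S,\varphi)$, then so does $\Pi_w$, and hence $\varphi^k=0$. Also $\Wh(\Pi_w)\neq0$, so Corollary \ref{cor:transfer}(2), in the setting \eqref{eq:first}, shows that the $(k^n)_D$-coefficient is nonzero on $\Pi$. This proves (3).

\subsection{Globalization}

Let $F$ be local, write $\tau$ as in \eqref{eq:tau}, and put
\[
\pi_s=\Speh_D(\delta_1,n)\nu^{s_1}\times\cdots\times\Speh_D(\delta_t,n)\nu^{s_t}.
\]
By \eqref{eq:product}, $\Speh_D(\tau,n)$ is the member of this family with $s=(\alpha_1,\ldots,\alpha_t)$. We prove (1) and (2) for every member.

Choose a number field $E$ and a place $v$ with $E_v=F$. If $F$ is Archimedean, take $E=\bQ$ or $\bQ(\sqrt{-1})$, so that all other places are finite. We may assume that $\psi$ is the component at $v$ of a global character. There are unitary cuspidal representations $\sigma_i$ over $E$ with $\sigma_{i,v}=\delta_i$. For finite $v$, see \cite{Clozel86} and \cite[Chapter 1, Lemma 6.5]{AC89}. For infinite $v$, each $\delta_i$ is a character or a discrete series of $\GL_2(\bR)$, and one takes a Hecke character or a holomorphic newform of the right weight. In each case a twist by an imaginary power of $\nu$ can be made globally.

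\begin{Lem}\label{lem:Eisenstein}
Let $B$ be a central simple algebra over $E$ with $B_v=\M_n(D)$. For $s\in i\bR^t$, put $\tau_{s,w}=\sigma_{1,w}\nu^{s_1}\times\cdots\times\sigma_{t,w}\nu^{s_t}$ and
\[
\Pi_s=\otimes'_w\,\Speh_{B_w}(\tau_{s,w}).
\]
Then $\Pi_{s,v}=\pi_s$, and $\Pi_s$ is automorphic for all $s$ in a nonempty open subset $\Omega$ of $i\bR^t$.
\end{Lem}

\begin{proof}
Each $\tau_{s,w}$ is generic unitary, so $\Pi_s$ is defined and irreducible. By \eqref{eq:product}, it is induced from the representations $\Speh_B(\sigma_i)\nu^{s_i}$ of the discrete spectrum, and $\Pi_{s,v}=\pi_s$. Eisenstein series induced from the discrete spectrum are analytic on $i\bR^t$ and do not vanish identically there (Langlands \cite{Langlands76}; see \cite[Theorem 7.2]{Arthur05}). On a nonempty open set they therefore give a nonzero map from $\Pi_s$ to automorphic forms, and this map is injective by irreducibility.
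\end{proof}

We also globalize algebras. Let $A$ be central simple of dimension $c^2$ over $F$, and write its invariant as $-j/c\in\bQ/\mathbb Z$ with $0\leq j<c$. Choose $j$ finite places, different from $v$, at which all $\sigma_i$ are unramified. By the Albert--Brauer--Hasse--Noether theorem, there is a central simple algebra $\widetilde A$ of dimension $c^2$ over $E$ that equals $A$ at $v$, has invariant $1/c$ at these $j$ places, and splits elsewhere. At each of the $j$ places it is a division algebra.

\subsection{Local multiplicity one}

Apply Lemma \ref{lem:Eisenstein} with $B=\widetilde A$ for $A=\M_n(D)$, and work with $\GL_k(B)$ and $r=1$. Let $s\in\Omega$, and let $w\neq v$ be a finite place. If $B$ splits at $w$, then $\dim\Wh_1(\Pi_{s,w})=1$ by Theorem \ref{thm:split}. Otherwise $B_w$ is a division algebra and $\tau_{s,w}$ is unramified, so $\dim\Wh_1(\Pi_{s,w})\leq1$ by Lemma \ref{lem:unramified}.

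If $F$ is Archimedean, there are no other places $w\neq v$. Corollary \ref{cor:transfer} then gives
\[
\dim\Wh(\pi_s)=\rank T(s)=1\qquad(s\in\Omega),
\]
and Lemma \ref{lem:family} gives $\dim\Wh(\pi_s)=1$ for all $s$. If $F$ is non-Archimedean, the case just proved shows that $\dim\Wh_1(\Pi_{s,w})=1$ at the infinite places too, and we conclude in the same way. This proves (2).

\subsection{Local vanishing}

We may assume $n\geq2$. Apply Lemma \ref{lem:Eisenstein} with $B=\M_n(\widetilde D)$, and work with $\GL_{kn}(\widetilde D)$ and $r=kn-k$, as in \eqref{eq:second}. Let $s\in\Omega$, and let $w$ be a finite place at which $\widetilde D$ splits. By Theorem \ref{thm:split} and Lemma \ref{lem:large}, $\Wh^+(\Pi_{s,w})=0$. Corollary \ref{cor:transfer} then gives
\[
\dim\Wh^+(\pi_s)=\rank T(s)=0\qquad(s\in\Omega),
\]
and Lemma \ref{lem:family} gives $\Wh^+(\pi_s)=0$ for all $s$. By Lemma \ref{lem:large}, no $\pi_s$ supports a large orbit. This proves (1), and with it Theorem \ref{thm:main}. \qed

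\end{document}
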